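\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\UT}{UT}
\DeclareMathOperator{\tp}{tp}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Gs}{{G^*}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\qq}{{\mathfrak q}}

\begin{document}

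\title[Divisibility of connected components]{Divisibility of model theoretic connected components of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the virtually nilpotent groups $G$, with arbitrary additional structure, for which the components $\Gs^0_A$, $\Gs^{00}_A$ and $\Gs^\infty_A$ are divisible. All finitely generated ones have this property, which solves a problem of Bowler, Chen and Gismatullin. Conversely, a finitely generated virtually solvable or linear group is virtually nilpotent as soon as every element of $\Gs^\infty_A$ is a proper power. We also show that in a definably amenable group $\Gs^{00}_A$ lies in the square of every $A$-definable thick set, and that the square is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,\cdot,\ldots)$ be an infinite group with any additional first order structure. We fix a $\kappa$-saturated and strongly $\kappa$-homogeneous elementary extension $G^*$, where $\kappa$ exceeds the continuum and the size of the language. Both \emph{small} and \emph{bounded} mean of size less than $\kappa$. A small set $A\subset G^*$ determines three normal subgroups $\Gs^\infty_A\leq\Gs^{00}_A\leq\Gs^0_A$ of $G^*$:
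\begin{itemize}
\item $\Gs^0_A$ is the intersection of the $A$-definable subgroups of finite index,
\item $\Gs^{00}_A$ is the least $A$-type-definable subgroup of bounded index,
\item $\Gs^\infty_A$ is the least $A$-invariant subgroup of bounded index.
\end{itemize}
When $\Gs^0_A$ is independent of $A$, one says that $\Gs^0$ exists. For a subset $X$ of a group and $n\in\N=\{1,2,\ldots\}$, we distinguish the product set $X^n$ from the set of powers $X^{[n]}=\{x^n:x\in X\}$.

Bowler, Chen and Gismatullin \cite[Theorem 3.8]{BCG} proved that if $G$ is finitely generated and virtually nilpotent, then $\Gs^0$ is divisible and
\begin{equation}\label{eq:bcg}
\Gs^0=\bigcap_{n\in\N}\Gs^{[n]}.
\end{equation}
They asked whether the two smaller components are divisible as well \cite[Problem 3.10]{BCG}, and settled the abelian case. These components depend on the structure and on $A$, and can be proper subgroups of $\Gs^0$ even for $G=\Z$. For unitriangular groups over rings, $\Gs^{00}$ was later computed in \cite{GJK,KR}.

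Our main result, Theorem \ref{thm:prime} with Corollary \ref{cor:main}, answers their question and replaces finite generation by a condition which is necessary and sufficient. Let $N$ be a nilpotent subgroup of finite index in $G$. Then the three components are divisible if and only if $N/\langle N^{[p]}\rangle$ is finite for every prime $p$, and this happens exactly when (\ref{eq:bcg}) holds. In that case
\begin{equation}\label{eq:main}
\Gs^\infty_A=\Gs^{00}_A=\bigcap_{P}\bigcap_{n\in\N}\left\{g^n:g\in P^2\right\},
\end{equation}
where $P$ runs over the $A$-definable thick subsets of $G^*$. Thick sets are recalled in section 2. For finitely generated $G$ it follows that $\Gs^0/\Gs^\infty_A$ is always a power of the solenoid (Corollary \ref{cor:fg}).

The square in (\ref{eq:main}) comes from section 3, which applies to all definably amenable groups. For these groups the equality $\Gs^\infty_A=\Gs^{00}_A$ is known. Krupi\'nski and Pillay \cite[Theorem 3.3]{KP} derived it over models from the work of Massicot and Wagner \cite{MW}. Krupi\'nski and Rzepecki \cite[Fact 2.2]{KR} extended it to arbitrary $A$ using a result of Massicot. These arguments give $\Gs^{00}_A\subseteq P^4$ when $A$ is a model and $\Gs^{00}_A\subseteq P^8$ in general, the best bounds we are aware of. By a different method we obtain $\Gs^{00}_A\subseteq P^2$ for every $A$ (Theorem \ref{thm:square}).

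Section 5 contains the converse. A finitely generated virtually solvable group whose proper powers form a thick set is virtually nilpotent (Theorem \ref{thm:solvable}). Hrushovski, Kropholler, Lubotzky and Shalev \cite{HKLS} reached this conclusion assuming that the powers with finitely many exponents contain a subgroup of finite index. We weaken the largeness assumption and allow all exponents at once. Lubotzky and Meiri \cite{LM} treated all exponents for linear groups of characteristic zero which are not virtually solvable. As a consequence, among finitely generated virtually solvable or linear groups, the divisibility of any one component characterizes virtual nilpotence (Corollary \ref{cor:iff}). The corresponding statement in \cite[Corollary 3.12]{BCG} covers only $\Gs^0_A$.

In section 6 we show that $P^2$ cannot be replaced by $P$. The same example answers another question from \cite[Section 3]{BCG}: in a finitely generated nilpotent group, the $n$-th powers of the elements of a thick set need not form a thick set.

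\section{Basic results}

\begin{definition}[{\cite[Definition 3.1]{Gi}}]
A subset $P=P^{-1}$ of a group is \emph{$k$-thick} if, for all elements $g_1,\ldots,g_k$ of the group, $g_i^{-1}g_j\in P$ for some $i<j$. It is \emph{thick} if this holds for some $k$. A subset is \emph{generic} if finitely many of its translates cover the group.
\end{definition}

Being $k$-thick is a first order property, so it passes between $G$ and $G^*$. Let $X_A$ denote the intersection of all $A$-definable thick subsets of $G^*$. The following facts are elementary or can be found in \cite[Section 3]{Gi} and \cite[Section 2]{BCG}.

\begin{fact}\label{fact:thick}
\begin{enumerate}
\item Thick sets are generic. They are closed under finite intersections, symmetric supersets and surjective homomorphic images. A thick set meets any subgroup in a thick subset of that subgroup, and a thick subset of a subgroup of finite index is thick in the whole group.
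\item If $P$ is thick, then $\langle P\rangle$ has finite index and equals $P^k$ for some $k$.
\item A symmetric definable subset of $G^*$ which contains a subgroup of bounded index is thick.
\item $\Gs^\infty_A=\langle X_A\rangle$.
\end{enumerate}
\end{fact}

By (1) and saturation, $X_A^2$ is the intersection of the sets $P^2$ with $P$ thick and $A$-definable.

\begin{fact}[B. H. Neumann \cite{Ne}]\label{fact:neumann}
If a group is the union of $c<\infty$ cosets of subgroups, then one of these subgroups has index at most $c$.
\end{fact}

\begin{fact}[Mal'cev {\cite[Lemma 2]{Ma}}]\label{fact:malcev}
For all $c,n\in\N$ there is a power $e$ of $n$ such that $\langle N^{[e]}\rangle\subseteq N^{[n]}$ in every nilpotent group $N$ of class at most $c$.
\end{fact}

\begin{lemma}\label{lem:nil}
Let $N$ be nilpotent and $p$ a prime.
\begin{enumerate}
\item If $N^{\ab}$ is trivial, finite or small, then so is $N$.
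\item If $N^{\ab}/pN^{\ab}$ is finite, then $N^{[p]}$ contains a subgroup of finite index in $N$. If it is trivial, then $N^{[p]}=N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each lower central factor of $N$ is an image of a tensor power of $N^{\ab}$, which gives (1). For (2), let $e$ be the power of $p$ given by Fact \ref{fact:malcev}. The abelianization of $N/\langle N^{[e]}\rangle$ is $N^{\ab}/eN^{\ab}$, which is finite, respectively trivial. Now apply (1).
\end{proof}

\begin{lemma}\label{lem:fitting}
A virtually nilpotent group has a nilpotent normal subgroup $F$ of finite index which is $\emptyset$-definable in the language of groups.
\end{lemma}
\begin{proof}
Take a nilpotent normal subgroup $F$ of least index, and let $c$ be its class. By Fitting's theorem $F$ contains every nilpotent normal subgroup. So $g\in F$ if and only if the normal closure of $g$ is nilpotent of class at most $c$. This says that $[g^{x_0},\ldots,g^{x_c}]=1$ for all $x_0,\ldots,x_c$.
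\end{proof}

\section{$G^{00}$ in definably amenable groups and squares of thick sets}

In this section $G$ is \emph{definably amenable}: the subsets of $G^*$ definable with parameters carry a left-invariant finitely additive probability measure. Virtually nilpotent groups qualify, since by Lemma \ref{lem:fitting} the group $G^*$ is then virtually nilpotent, hence amenable.

We first show that a thick set contains a Bohr neighbourhood of $1$, up to a set which is null for all invariant measures simultaneously. The models for this step are F{\o}lner's theorem on difference sets \cite{Fo} (see \cite{Co} for amenable groups) and the results of \cite{BFW,HK} on subsets of $\Z$ meeting all large difference sets. The Bohr neighbourhood need not be definable. However, the largest one is invariant under automorphisms, and this suffices to control $\Gs^\infty_A$.

Put $\Gamma=G^*$. Let $\iota\colon\Gamma\to K$ be the Bohr compactification of the abstract discrete group $\Gamma$, with Haar probability measure $m$. Let $S$ be the Stone space of the algebra of definable subsets of $\Gamma$. For $g\in\Gamma$ put
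\[z_g=(\tp(g/\Gamma),\iota(g))\in S\times K.\]
Let $Z$ be the closure of $\{z_g:g\in\Gamma\}$, and let $\pi\colon Z\to K$ be the projection. The group $\Gamma$ acts on $S\times K$ by left translation in both coordinates, and $hz_g=z_{hg}$. A definable set $D$ gives a clopen set $[D]\subseteq Z$, with $z_g\in[D]$ if and only if $g\in D$.

Let $\M$ be the set of $\Gamma$-invariant Radon probability measures on $Z$, and let $Z_0$ be the closure of the union of their supports. An open subset of $Z$ thus meets $Z_0$ exactly when some $\mu\in\M$ gives it positive measure. Each automorphism of the structure $G^*$ acts compatibly on $S$, $K$ and $Z$, and preserves $m$ and $Z_0$.

\begin{lemma}\label{lem:onto}
$\pi(Z_0)=K$.
\end{lemma}
\begin{proof}
Definable amenability gives an invariant Radon probability measure $\lambda$ on $S$. Let $V$ be a closed neighbourhood of $1$ in $K$. The set
\[ZV=\{(p,kv):(p,k)\in Z,\ v\in V\}\]
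is compact and $\Gamma$-invariant. Since $Z$ projects onto $S$, each fibre of $ZV$ over $S$ contains a translate of $V$. So $ZV$ has measure at least $m(V)>0$ for the Radon product $\lambda\otimes m$. Restrict $\lambda\otimes m$ to $ZV$ and normalize. As $V$ shrinks, any weak$^*$ cluster point of these measures is invariant and is carried by $\bigcap_V ZV=Z$.

Hence $Z_0\neq\emptyset$. The set $\pi(Z_0)$ is closed and invariant under the dense subgroup $\iota(\Gamma)$, so it equals $K$.
\end{proof}

For $\mu\in\M$, let $\Gamma$ act on the real Hilbert space $\Hil(\mu)=L^2(Z,\mu)$ by $(gf)(z)=f(g^{-1}z)$. We use the classical splitting into compact and weakly mixing vectors. Namely, $\Hil_c(\mu)$ is the closed invariant subspace of vectors with precompact orbit, and $\Hil_w(\mu)$ is its orthogonal complement.

\begin{lemma}\label{lem:hilbert}
\begin{enumerate}
\item Let $f\in\Hil(\mu)$ satisfy $0\leq f\leq1$, and let $h$ be its projection to $\Hil_c(\mu)$. Then $0\leq h\leq1$ and $\int h\,d\mu=\int f\,d\mu$. For each $\varepsilon>0$ there is a neighbourhood $V$ of $1$ in $K$ such that $\|gh-h\|<\varepsilon$ whenever $\iota(g)\in V$.
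\item Let $O\subseteq Z$ be an open set meeting $Z_0$, and let $\varepsilon>0$. For finitely many $j$, let $\mu_j\in\M$, $v_j\in\Hil_w(\mu_j)$ and $w_j\in\Hil(\mu_j)$. Then there is $g\in\Gamma$ with $z_g\in O$ and $|\langle gv_j,w_j\rangle|<\varepsilon$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The truncation of $h$ to $[0,1]$ lies in $\Hil_c(\mu)$ and is at least as close to $f$ as $h$ is, so it equals $h$. The integrals agree because constants lie in $\Hil_c(\mu)$. Finally, $\Gamma$ acts by isometries on the compact metric space $\overline{\Gamma h}$. The isometry group of this space is compact, so the action factors continuously through $K$.

(2) We may assume that $w_j\in\Hil_w(\mu_j)$. The space $\mathcal W=\bigoplus_j\Hil_w(\mu_j)\otimes\Hil_w(\mu_j)$ has no nonzero invariant vector. Indeed, such a vector would give a nonzero compact operator $T$ on some $\Hil_w(\mu_j)$ commuting with $\Gamma$, and then $T^*T$ would have a nonzero finite dimensional invariant eigenspace.

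With $\xi=(v_j\otimes v_j)_j$ and $\eta=(w_j\otimes w_j)_j$ in $\mathcal W$, put
\[\psi(g)=\sum_j\langle gv_j,w_j\rangle^2=\langle g\xi,\eta\rangle.\]
The vector of least norm in the closed convex hull of $\Gamma\eta$ is invariant, hence zero. So for every $\delta>0$ there are $a_i\in\Gamma$ and convex weights $t_i$ with $\sum_it_i\psi(a_i^{-1}g)\leq\delta$ for all $g\in\Gamma$.

Choose $\mu\in\M$ and a continuous $u\colon Z\to[0,1]$ vanishing outside $O$, with $\int u\,d\mu>0$. If the conclusion fails, then $\varepsilon^2u(z_g)\leq\psi(g)$ for all $g$. By density, $\varepsilon^2\sum_it_iu(a_i^{-1}z)\leq\delta$ for all $z\in Z$. Integrating gives $\varepsilon^2\int u\,d\mu\leq\delta$, which is false for small $\delta$.
\end{proof}

\begin{proposition}\label{prop:bohr}
If $P\subseteq\Gamma$ is definable and thick, then $1\notin\pi(Z_0\setminus[P])$.
\end{proposition}
\begin{proof}
Let $P$ be $(k+1)$-thick, and suppose the statement is false. Then the open set $\pi^{-1}(V)\setminus[P]$ meets $Z_0$ for every open neighbourhood $V$ of $1$.

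We choose open neighbourhoods $V_k,V_{k-1},\ldots,V_1$ of $1$ in this order. Given $V_j$, put $O_j=\pi^{-1}(V_j)\setminus[P]$ and pick $\mu_j\in\M$ with $\mu_j(O_j)>0$. Let $f_j$ be the indicator function of $O_j$, and let $h_j$ be its projection to $\Hil_c(\mu_j)$. Since $h_j\geq0$ and $\int f_jh_j\,d\mu_j=\|h_j\|^2>0$, the number
\[c_j=\int f_jh_j^{\,j-1}\,d\mu_j\]
is positive. By Lemma \ref{lem:hilbert}(1), we can take the later neighbourhoods so small that
\begin{equation}\label{eq:small}
\|gh_j-h_j\|<\frac{c_j}{2k}\quad\text{whenever }i<j\text{ and }\iota(g)\in V_i.
\end{equation}

Put $g_0=1$. We construct $g_1,\ldots,g_k$ such that $z_{g_i}\in\bigcap_{l<i}g_lO_i$ and, for $0\leq i<j\leq k$,
\begin{equation}\label{eq:ind}
I_{i,j}:=\int(g_0f_j)\cdots(g_if_j)\,h_j^{\,j-1-i}\,d\mu_j\geq\left(1-\frac ik\right)c_j.
\end{equation}
For $i=0$ this is the definition of $c_j$. Suppose that $g_0,\ldots,g_{i-1}$ have been found, where $1\leq i\leq k$. The open set $O=\bigcap_{l<i}g_lO_i$ has $\mu_i(O)=I_{i-1,i}>0$. For $j>i$ let
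\[w_j=(g_0f_j)\cdots(g_{i-1}f_j)\,h_j^{\,j-1-i},\]
so that $0\leq w_j\leq1$. Lemma \ref{lem:hilbert}(2) gives $g_i$ with $z_{g_i}\in O$ and $|\langle g_i(f_j-h_j),w_j\rangle|<c_j/2k$ for all $j>i$. As $O\subseteq O_i$, we have $\iota(g_i)\in V_i$. By (\ref{eq:small}),
\[|I_{i,j}-I_{i-1,j}|=|\langle g_i(f_j-h_j),w_j\rangle+\langle g_ih_j-h_j,w_j\rangle|<\frac{c_j}k.\]
This proves (\ref{eq:ind}) and completes the construction.

For $l<i$ the point $g_l^{-1}z_{g_i}$ lies in $O_i$, so $g_l^{-1}g_i\notin P$. This contradicts the choice of $k$.
\end{proof}

\begin{theorem}\label{thm:square}
Let $G$ be definably amenable and $A\subset G^*$ small. Then
\[\Gs^\infty_A=\Gs^{00}_A=X_A^2.\]
In particular, $\Gs^{00}_A\subseteq P^2$ for every $A$-definable thick set $P$.
\end{theorem}
\begin{proof}
Fix such a $P$. The set $U=K\setminus\pi(Z_0\setminus[P])$ is open, and it is nonempty by Proposition \ref{prop:bohr}. Consider the subgroup
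\[\Sigma=\{g\in\Gamma:m(\iota(g)U\mathbin{\triangle}U)=0\}.\]
Automorphisms of $G^*$ over $A$ preserve $U$ and $m$, so $\Sigma$ is $A$-invariant. The $K$-orbit of the indicator function of $U$ in $L^1(K)$ is a compact metric space, so $[\Gamma:\Sigma]\leq2^{\aleph_0}$. Therefore $\Gs^\infty_A\leq\Sigma$.

Let $g\in\Sigma$. As $m(U)>0$, the set $U\cap\iota(g)U$ is nonempty. By Lemma \ref{lem:onto} it contains $\pi(z)$ for some $z\in Z_0$. Both $z$ and $g^{-1}z$ lie in $Z_0\cap\pi^{-1}(U)\subseteq[P]$. Hence $P\cap gP\neq\emptyset$, and $g\in PP^{-1}=P^2$.

Intersecting over $P$ gives $\Gs^\infty_A\subseteq X_A^2$, and Fact \ref{fact:thick}(4) gives equality. Thus $\Gs^\infty_A$ is type-definable over $A$, so it equals $\Gs^{00}_A$.
\end{proof}

\section{$G^{00}$ in virtually nilpotent groups and divisibility}

We work one prime at a time, with no assumption of finite generation. A group $L$ is \emph{$n$-divisible} if $L^{[n]}=L$.

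\begin{theorem}\label{thm:prime}
Let $N$ be a nilpotent subgroup of finite index in $G$, let $p$ be a prime, and let $A\subset G^*$ be small. The following are equivalent.
\begin{enumerate}
\item $N/\langle N^{[p]}\rangle$ is finite.
\item $G^{[p]}$ is thick.
\item $\Gs^\infty_A=\Gs^{00}_A$ is $p$-divisible.
\item $\Gs^0_A$ is $p$-divisible.
\end{enumerate}
\end{theorem}
\begin{proof}
The equality in (3) is Theorem \ref{thm:square}. Lemma \ref{lem:nil}(2) gives $(1)\Rightarrow(2)$, and Fact \ref{fact:thick}(3) gives $(4)\Rightarrow(2)$.

\begin{claim}
Assume (2). If $M$ is a nilpotent normal subgroup of finite index in $G$, then $M^{[p]}$ contains a subgroup of finite index.
\end{claim}

By Lemma \ref{lem:nil}(2) it suffices to show that $V=M^{\ab}/pM^{\ab}$ is finite. Work in $\overline G=G/[M,M]\langle M^{[p]}\rangle$, a finite extension of $V$. Let $x\in\overline G$ satisfy $x^p\in V$, and let $\sigma$ be the automorphism of $V$ induced by $x$. For $v\in V$ we have $(vx)^p=\nu_x(v)x^p$, where
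\[\nu_x=1+\sigma+\dots+\sigma^{p-1}=(\sigma-1)^{p-1}.\]
So $\overline G{}^{[p]}\cap V$ is a finite union of cosets of subgroups $\nu_x(V)$. It is generic in $V$ by Fact \ref{fact:thick}(1), so some $\nu_x(V)$ has finite index by Fact \ref{fact:neumann}. Since $(\sigma-1)^p=\sigma^p-1=0$, we have $\nu_x(V)\subseteq\ker\nu_x$. Hence $\nu_x(V)\cong V/\ker\nu_x$ is finite, and so is $V$. This proves the claim.

Applying the claim to the normal core of $N$ gives $(2)\Rightarrow(1)$. For the remaining implications, let $F$ be as in Lemma \ref{lem:fitting}.

$(2)\Rightarrow(3)$. By the claim $F^{[p]}$ is thick, hence so is $(F^*)^{[p]}$. By Fact \ref{fact:thick}(2), $pV$ has finite index in $V=(F^*)^{\ab}$.

Put $L=\Gs^\infty_A\leq F^*$, and let $W$ be the image of $L$ in $V$. The subgroup $L_1=\langle L^{[p]}\rangle$ is normal in $G^*$ and $A$-invariant. The abelianization of $F^*/L_1$ is $V/pW$. Multiplication by $p$ maps $V/W$ onto $pV/pW$, so
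\[[V:pW]\leq[V:pV]\cdot[V:W]<\kappa.\]
By Lemma \ref{lem:nil}(1), $L_1$ has bounded index in $G^*$. The minimality of $L$ forces $L_1=L$. Thus $L^{\ab}=pL^{\ab}$, and $L^{[p]}=L$ by Lemma \ref{lem:nil}(2).

$(3)\Rightarrow(4)$. Let $H\leq F^*$ be an $A$-definable subgroup of finite index. Take a power $e$ of $p$ with $\langle H^{[e]}\rangle\subseteq H^{[p]}$. By (3), $H^{[e]}$ contains $\Gs^{00}_A$, so it is thick. Fact \ref{fact:thick}(2) shows that $\langle H^{[e]}\rangle$ is $A$-definable and of finite index. Hence every element of $\Gs^0_A$ has a $p$-th root in $H$. The groups $H$ are closed under finite intersections, and their intersection is $\Gs^0_A$. By saturation a root can be found in $\Gs^0_A$.
\end{proof}

\begin{corollary}\label{cor:main}
With $N$ and $A$ as above, the following are equivalent.
\begin{enumerate}
\item $N/\langle N^{[p]}\rangle$ is finite for every prime $p$.
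\item The components $\Gs^0_A$, $\Gs^{00}_A$ and $\Gs^\infty_A$ are divisible.
\item $\Gs^0_A=\bigcap_{n\in\N}\Gs^{[n]}$.
\end{enumerate}
If these conditions hold, then $\Gs^0$ exists and formula (\ref{eq:main}) holds.
\end{corollary}
\begin{proof}
Theorem \ref{thm:prime} gives $(1)\Leftrightarrow(2)$. Every subgroup of finite index in $G^*$ contains some $\Gs^{[n]}$, so $(2)\Rightarrow(3)$. Under (3) each $G^{[p]}$ is thick, which gives (1). Condition (1) does not involve $A$, so $\Gs^0$ exists. In (\ref{eq:main}), the inclusion $\subseteq$ follows from divisibility and Theorem \ref{thm:square}, and the terms with $n=1$ give $\supseteq$.
\end{proof}

\begin{example}
Condition (1) holds for every finitely generated virtually nilpotent group, so the answer to \cite[Problem 3.10]{BCG} is positive. For a unital ring $R$ and $d\geq2$, the abelianization of $\UT_d(R)$ is $R^{d-1}$. Thus (1) holds for $\UT_d(R)$ exactly when all the quotients $R/pR$ are finite. This covers $\Z[1/2]$, the $p$-adic integers and $\widehat\Z$, and excludes $\Z[x]$.
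\end{example}

The \emph{solenoid} is the Pontryagin dual of the discrete group $\Q$. It appears for a particular expansion of $\Z$ in \cite[Example 4.6]{BCG}. The next statement shows that nothing else can appear.

\begin{corollary}\label{cor:fg}
Let $G$ be finitely generated and virtually nilpotent. Then the three components are uniquely divisible. With the logic topology, $\Gs^0/\Gs^\infty_A$ is isomorphic to a (possibly trivial) power of the solenoid. In particular $[\Gs^0,\Gs^0]\leq\Gs^\infty_A$.
\end{corollary}
\begin{proof}
The group $G$ has a torsion-free normal subgroup of finite index, say $k$. For each $n$, the sentence $\forall x\,(x^{kn}=1\to x^k=1)$ therefore holds in $G$, and so in $G^*$. As $\Gs^0\subseteq\Gs^{[k]}$, the nilpotent group $\Gs^0$ is torsion-free, and roots in it are unique.

If $x\in\Gs^0$ and $x^n\in\Gs^{00}_A$, then $x^n=y^n$ for some $y\in\Gs^{00}_A$, and so $x=y$. Thus the compact Hausdorff group $\Gs^0/\Gs^{00}_A$ is torsion-free. It is divisible, hence connected, and a connected compact nilpotent group is abelian. Its dual is then torsion-free and divisible, that is, a vector space over $\Q$.
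\end{proof}

\section{Proper powers in finitely generated solvable groups}

We call the elements of $\Pi(G)=\bigcup_{n\geq2}G^{[n]}$ \emph{proper powers}. The proof in \cite{HKLS} that powers detect virtual nilpotence rests on invariant measures and the $S$-unit equation. We use primitive prime divisors instead, which lets us handle all exponents together. We need two known results.

\begin{fact}[Groves; see {\cite[Theorem 1.6 and Section 5]{Br}}]\label{fact:groves}
A finitely generated solvable group which is not virtually nilpotent has a virtually metabelian quotient which is not virtually nilpotent.
\end{fact}

\begin{fact}[Schinzel \cite{Sch}]\label{fact:schinzel}
Let $\alpha,\beta$ be nonzero coprime integers of a number field, with $\alpha/\beta$ not a root of unity. For all large $m$, some prime ideal divides $\alpha^m-\beta^m$ but no $\alpha^i-\beta^i$ with $0<i<m$.
\end{fact}

\begin{lemma}\label{lem:order}
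Let $D$ be a finitely generated commutative domain, and let $y\in D^\times$ have infinite order. For all large $m$ not divisible by the characteristic of $D$, there is a maximal ideal $\mm$ such that $y$ has order $m$ in $(D/\mm)^\times$.
\end{lemma}
\begin{proof}
Let $D_0$ be the subring generated by $y^{\pm1}$. By \cite[Proposition 5.23]{AM} there is a nonzero $a\in D_0$ such that every homomorphism from $D_0$ to an algebraically closed field which does not kill $a$ extends to $D$. Finitely generated subrings of $\overline\F_p$ are fields. So it suffices to find a homomorphism from $D_0$ to some $\overline\F_p$ which does not kill $a$ and sends $y$ to an element of order $m$.

In characteristic $p>0$, the element $y$ is transcendental over $\F_p$. Send it to a primitive $m$-th root of unity. For large $m$ this is not a root of the Laurent polynomial $a$.

In characteristic $0$ there is a homomorphism $\varphi$ from $D_0$ to a number field such that $\varphi(a)\neq0$ and $\varphi(y)$ is not a root of unity. Indeed, take an embedding if $y$ is algebraic, and otherwise send $y$ to a large integer. After enlarging the field, write $\varphi(y)=\alpha/\beta$ with $\alpha,\beta$ coprime integers. For large $m$, Fact \ref{fact:schinzel} gives a prime modulo which $\varphi(y)$ is a unit of order $m$. These primes are distinct for distinct $m$, so $\varphi(a)$ is a unit at all but finitely many of them.
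\end{proof}

\begin{theorem}\label{thm:solvable}
Let $G$ be finitely generated and virtually solvable. If $\Pi(G)$ is thick, then $G$ is virtually nilpotent.
\end{theorem}
\begin{proof}
Suppose that $G$ is not virtually nilpotent, and fix $r\in\N$. We shall find $g_0,\ldots,g_r$ with $g_i^{-1}g_j\notin\Pi(G)$ for all $i<j$. We are free to replace $G$ by a quotient.

\emph{Reduction to a module.} By Fact \ref{fact:groves}, and after taking a normal core, there is a normal subgroup $G_1$ of finite index such that $G_1/G_1''$ is not virtually nilpotent. Factor out $G_1''$. Then $B=G_1'$ is an abelian normal subgroup, and $Q=G/B$ has a free abelian normal subgroup $Q_0$ of finite rank and finite index. Since $Q$ is finitely presented, $B$ is a finitely generated module over $\Z Q$, hence over the Noetherian ring $\Z Q_0$. Let $\mathfrak a$ be its annihilator in $\Z Q_0$.

There is a prime $\qq\supseteq\mathfrak a$ such that $Q_0$ has infinite image in $\Z Q_0/\qq$. Otherwise, by considering the finitely many minimal primes over $\mathfrak a$, we would get a subgroup $Q_1\leq Q_0$ of finite index with $q-1\in\sqrt{\mathfrak a}$ for all $q\in Q_1$. A power of $\sqrt{\mathfrak a}$ kills $B$, so the preimage of $Q_1$ in $G$ would be nilpotent.

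Let $C$ be the centralizer of $Q_0$ in $Q$. For $y\in C$, the group ring $R_y=\Z\langle Q_0,y\rangle$ is commutative and integral over $\Z Q_0$. By lying over, it has a prime $\qq_y$ above $\qq$ which contains the annihilator of $B$ in $R_y$. Put $D_y=R_y/\qq_y$. By Nakayama's lemma, $\mm B\neq B$ for every maximal ideal $\mm\supseteq\qq_y$ of $R_y$. Consequently
\begin{equation}\label{eq:index}
[B:\mm B]\geq|R_y/\mm|.
\end{equation}

\emph{Roots in $Q$.} The elements of $Q_0$ which have finite order modulo $\qq$ form a subgroup of infinite index. So does the centralizer in $Q_0$ of any $x\in Q\setminus C$, because it is a proper subgroup closed under roots. Only finitely many such centralizers occur. By Fact \ref{fact:neumann} we can choose $t\in Q_0$ outside all these subgroups. Then $t$ has infinite order in every $D_y$, and the centralizer of $t^m$ in $Q$ is $C$ for every $m\in\N$. Let
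\[Y_m=\{(n,y):n\text{ prime},\ y\in Q,\ y^n=t^m\}.\]
If $(n,y)\in Y_m$, then $y\in C$, and $y$ has infinite order in $D_y$.

Each $Y_m$ is finite. Indeed, put $f=[Q:Q_0]$. The equation $(y^f)^n=t^{mf}$ in the free abelian group $Q_0$ leaves finitely many $n$. For a fixed $n$, each coset of $Q_0$ in $C$ contains at most one solution $y$, since $Q_0$ is central in $C$ and torsion-free.

\begin{claim}
For all large primes $\ell$ and all $1\leq k\leq r$ we have $|Y_{k\ell}|\leq|Y_k|+1$. Moreover, for $(n,x)\in Y_{k\ell}$, the subgroup $(1+x+\dots+x^{n-1})B$ has index greater than $\ell$ in $B$.
\end{claim}

Take $\ell>f$, and let $(n,x)\in Y_{k\ell}$. If $n=\ell$, then $x\in Q_0$, and so $x=t^k$. If $n\neq\ell$, write $an+b\ell=1$ and put $y=t^{ak}x^b$. Then $y^n=t^k$ and $y^\ell=x$. This gives the bound on $|Y_{k\ell}|$.

Put $y=t^k$ in the case $n=\ell$. In both cases $y$ belongs to a finite set which does not depend on $\ell$. Hence, for all large $\ell$, Lemma \ref{lem:order} provides a maximal ideal $\mm\supseteq\qq_y$ of $R_y$ as follows.
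\begin{itemize}
\item If $n=\ell$, then $y$ has order $\ell$ modulo $\mm$. Here $x=y$ has order $n$.
\item If $n\neq\ell$ and $n\neq\operatorname{char}D_y$, then $y$ has order $n\ell$ modulo $\mm$. Here $x=y^\ell$ has order $n$.
\item If $n\neq\ell$ and $n=\operatorname{char}D_y$, then $y$ has order $\ell$ modulo $\mm$. Here $x\equiv1$ and $n\equiv0$.
\end{itemize}
In each case $1+x+\dots+x^{n-1}\in\mm$ and $|R_y/\mm|>\ell$. The claim follows from (\ref{eq:index}).

\emph{Construction of the $g_i$.} Fix $\ell$ as in the claim with $\ell\geq\sum_{k=1}^r(|Y_k|+1)$. Let $s\in G$ lift $t$, and put
\[E_k=\{b\in B:bs^{k\ell}\in\Pi(G)\}.\]
If $b\in E_k$, then $bs^{k\ell}$ has an $n$-th root for some prime $n$, and the image $x$ of this root in $Q$ satisfies $(n,x)\in Y_{k\ell}$. For a fixed lift $\tilde x$ of $x$ and $b'\in B$,
\[(b'\tilde x)^n=\left((1+x+\dots+x^{n-1})b'\right)\tilde x^n.\]
So $E_k$ is a union of at most $|Y_k|+1$ cosets of subgroups of index greater than $\ell$ in $B$. By Fact \ref{fact:neumann}, we can choose $b_0,\ldots,b_r\in B$ successively with $b_j\notin\bigcup_{i<j}b_iE_{j-i}$.

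Put $g_i=b_is^{i\ell}$. For $i<j$, the element $g_i^{-1}g_j$ is conjugate to $b_i^{-1}b_js^{(j-i)\ell}$, which is not a proper power.
\end{proof}

One cannot replace ``thick'' by ``generic'' here. There is a solvable group, not virtually nilpotent, in which the $n$-th powers contain a coset of a subgroup of finite index for some $n\geq2$ \cite{HKLS}. For linear groups we quote the following.

\begin{fact}\label{fact:linear}
A finitely generated linear group $G$ is virtually solvable in each of these cases:
\begin{enumerate}
\item $\bigcup_{n\in J}G^{[n]}$ is generic for some finite $J\subset\N_{\geq2}$ \cite[Theorem B]{HKLS};
\item the characteristic is zero and $\Pi(G)$ is generic \cite[Theorem A]{LM}.
\end{enumerate}
\end{fact}

\begin{corollary}\label{cor:iff}
Let $G$ be finitely generated and either virtually solvable or linear, and let $A\subset G^*$ be small. The following are equivalent.
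\begin{enumerate}
\item $G$ is virtually nilpotent.
\item All three components over $A$ are uniquely divisible.
\item One of them is $n$-divisible for one $n\geq2$.
\item $\Gs^\infty_A\subseteq\Pi(G^*)$.
\end{enumerate}
If $G$ is virtually solvable or linear in characteristic zero, they are also equivalent to the thickness of $\Pi(G)$.
\end{corollary}
\begin{proof}
Corollary \ref{cor:fg} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ is clear. Assume (4). Then $X_A\subseteq\bigcup_{n\geq2}\Gs^{[n]}$. By saturation, some $A$-definable thick set lies in $\bigcup_{n\in J}\Gs^{[n]}$ for a finite $J\subset\N_{\geq2}$. Hence $\bigcup_{n\in J}G^{[n]}$ is thick, and so is $\Pi(G)$. Fact \ref{fact:linear}(1) and Theorem \ref{thm:solvable} now give (1). For the last assertion use Fact \ref{fact:linear}(2) instead.
\end{proof}

\begin{problem}
Does the last assertion of Corollary \ref{cor:iff} hold for linear groups in positive characteristic?
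\end{problem}

\section{Optimality of the square}

In \cite[Section 3]{BCG} it is observed that in a finitely generated abelian group $P^{[n]}$ is thick whenever $P$ is, and the nilpotent case is left open. We now give the complete answer.

\begin{theorem}\label{thm:optimal}
Let $G$ be finitely generated and virtually nilpotent.
\begin{enumerate}
\item For every thick $P\subseteq G$ and every $n\in\N$, the set $(P^2)^{[n]}$ is thick.
\item If $G$ is virtually abelian, then $P^{[n]}$ is thick as well.
\item If $G$ is not virtually abelian, there is a thick $P\subseteq G$ such that $P^{[n]}$ is not thick for any $n\geq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply (\ref{eq:main}) to the structure $(G,\cdot,P)$ and use Fact \ref{fact:thick}(3).

(2) Let $N$ be an abelian subgroup of finite index. Then $(P\cap N)^{[n]}$ is thick in the subgroup $N^{[n]}$, which has finite index in $G$.

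(3) Let $N$ be a torsion-free nilpotent subgroup of finite index. It is not abelian, so it contains $a,b$ such that $c=[a,b]$ is central and nontrivial. Let $\omega$ be the determinant form on $\Z^2$, and let $H$ be $\Z^2\times\Z$ with the product
\[(v,z)(v',z')=(v+v',\,z+z'+\omega(v,v')).\]
In $H$ we have $(v,z)^n=(nv,nz)$. Sending $(e_1,0)$, $(e_2,0)$, $(0,1)$ to $a^2$, $b$, $c$ defines a homomorphism $H\to N$. It is injective on the centre, hence injective. We regard $H$ as a subgroup of $N$.

Partition $\N$ into infinite sets $I_2,I_3,\ldots$, and put $v_i=(4^i,16^i)$. For distinct $i,j\in I_n$ let
\[t_{ij}=(v_j-v_i,\,-n\,\omega(v_i,v_j)).\]
The set $T$ of all these elements is symmetric, since $t_{ij}^{-1}=t_{ji}$.

We check that no product of three elements of $T$ is trivial. Suppose that $t_{i_1j_1}t_{i_2j_2}t_{i_3j_3}=1$. Then $4^{i_1}+4^{i_2}+4^{i_3}=4^{j_1}+4^{j_2}+4^{j_3}$, so the two triples of indices agree as multisets. The factors are therefore $t_{ij}$, $t_{jk}$, $t_{ki}$ in some order, with $i,j,k$ distinct elements of a single $I_n$. Put
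\[\Delta=\omega(v_i,v_j)+\omega(v_j,v_k)+\omega(v_k,v_i)=\omega(v_j-v_i,v_k-v_j).\]
The last coordinate of the product is $(-n\pm1)\Delta$. Three distinct points of a parabola are not collinear, so $\Delta\neq0$. As $n\geq2$, this is a contradiction.

It follows that $P=N\setminus T$ is $3$-thick in $N$, hence thick in $G$. Fix $n\geq2$, and put $g_i=(nv_i,0)$ for $i\in I_n$. For distinct $i,j\in I_n$ we have $g_i^{-1}g_j=t_{ij}^n$. Roots in $N$ are unique and $t_{ij}\notin P$, so $g_i^{-1}g_j\notin P^{[n]}$. Since $I_n$ is infinite, $P^{[n]}$ is not thick.
\end{proof}

\begin{corollary}
For $G$ and $P$ as in Theorem \ref{thm:optimal}(3), the component $\Gs^{00}_\emptyset$ of the structure $(G,\cdot,P)$ is not contained in $P^*$. So the exponent $2$ in Theorem \ref{thm:square} and in (\ref{eq:main}) cannot be lowered.
\end{corollary}
\begin{proof}
Otherwise divisibility would give $\Gs^{00}_\emptyset\subseteq(P^*)^{[2]}$, and $P^{[2]}$ would be thick by Fact \ref{fact:thick}(3).
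\end{proof}

\end{document}
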